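\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{center}
{\LARGE An Elementary Proof of the Volume\\[0.2cm] Inequalities for the Sine Transform}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize {\bf Abstract.} The volume inequalities of Maresch and Schuster for the sine transform of isotropic measures are proved, with their equality conditions, by a short direct argument. A pointwise inequality between two support functions takes the place of the Brascamp--Lieb inequality and its reverse form. The only geometric inequality quoted is Urysohn's, and the constants in the reverse inequalities are improved in every dimension.
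\end{quote}

\section{Introduction}

An isotropic measure on the sphere generates, through its cosine transform, a convex body and its polar. One bound for the volume of each body follows quickly from the inequalities of Urysohn and H\"older. The opposite bounds are due to Ball \textbf{\cite{ball91a,ball91b}} and belong to the circle of ideas around the Brascamp--Lieb inequality and Barthe's reverse form of it \textbf{\cite{barthe98}}. Their extremals among general isotropic measures were determined by Lutwak, Yang, and Zhang \textbf{\cite{LYZ04}}.

Maresch and Schuster \textbf{\cite{MS}} developed the corresponding theory for the sine transform. They obtained their reverse inequalities from the multidimensional Brascamp--Lieb inequality and its reverse form, after approximating by discrete isotropic measures. Li, Xi, and Zhang \textbf{\cite{LXZ}} later treated isotropic measures on Grassmannians by means of a Ball--Barthe determinant inequality, and Li and Huang \textbf{\cite{LH}} recently recovered those bounds from continuous Brascamp--Lieb inequalities, proved by mass transportation. The purpose of this note is to show that the theorems of Maresch and Schuster require none of these tools.

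We work in $\R^n$, $n \geq 3$, with inner product $x \cdot y$ and Euclidean norm $\|\cdot\|$. A finite non-negative Borel measure $\mu$ on $S^{n-1}$ is \emph{isotropic} if
\begin{equation} \label{iso}
\int_{S^{n-1}} (u \cdot x)^2\,d\mu(u) = \|x\|^2, \qquad x \in \R^n.
\end{equation}
If $\sigma$ is the rotation invariant probability measure on $S^{n-1}$, then $n\sigma$ is isotropic; we call it \emph{normalized Lebesgue measure}.

\medskip

\noindent {\bf Definition.} Write $x|u^{\bot}$ for the orthogonal projection of $x$ onto $u^{\bot}$. The \emph{sine transform} of a finite (possibly signed) Borel measure $\mu$ on $S^{n-1}$ is
\[ (\mathcal{S}\mu)(x) = \int_{S^{n-1}} \|x|u^{\bot}\|\,d\mu(u), \qquad x \in \R^n. \]

For isotropic $\mu$ this function is a norm. It is therefore the support function of an origin-symmetric convex body $S_\mu$, whose polar is denoted by $S_\mu^*$. With $V$ for volume and $\kappa_n$ for the volume of the unit ball of $\R^n$, put
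\[ \alpha_n = \frac{n(n-1)^{2n}}{\Gamma(n)^{1/(n-1)}}, \qquad \gamma_n = \frac{(n-1)\kappa_{n-1}^2}{\kappa_{n-2}\kappa_n}. \]
We shall prove the two main theorems of \textbf{\cite{MS}}.

\begin{main} \label{thm1}
Every even isotropic measure $\mu$ on $S^{n-1}$ satisfies
\[ \frac{\kappa_n}{\gamma_n^n} \leq V(S_\mu^*) \leq \frac{\kappa_n\gamma_n^n}{\alpha_n}. \]
The lower bound is attained precisely by normalized Lebesgue measure.
\end{main}

\begin{main} \label{thm2}
Every even isotropic measure $\mu$ on $S^{n-1}$ satisfies
\[ \frac{\kappa_n\alpha_n}{\gamma_n^n} \leq V(S_\mu) \leq \kappa_n\gamma_n^n. \]
The upper bound is attained precisely by normalized Lebesgue measure.
\end{main}

The two sharp bounds are obtained exactly as in \textbf{\cite{MS}}: the mean width of $S_\mu$ does not depend on $\mu$, and the inequalities of Urysohn and Jensen convert this into volume estimates. Our point is that the same two inequalities give the reverse bounds as well, once the mean width of $S_\mu^*$ is under control. For this we observe that on the sphere $\mathcal{S}\mu = n - \frac12 - \frac12\delta^2$ with a $1$-Lipschitz function $\delta$. It follows in a few lines that the support function of $S_\mu^*$ lies below an affine function of the support function of $S_\mu$ (Theorem \ref{point}), and this inequality only has to be averaged.

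The argument applies directly to every isotropic measure. It gives better constants than those in Theorems \ref{thm1} and \ref{thm2}, and it determines both volumes up to a factor $1 + O(n^{-2})$ (see Section 4).

\section{Background material}

This section contains two standard volume estimates, some identities for isotropic measures, and the uniqueness statement needed for the equality cases. Integrals without a stated domain are taken over $S^{n-1}$.

Let $K$ be an origin-symmetric convex body with non-empty interior and support function $h(K,\cdot)$. The radial function of its polar $K^*$ is $1/h(K,\cdot)$. Hence
\begin{equation} \label{polar}
h(K^*,x) = \max_{y \in S^{n-1}} \frac{x \cdot y}{h(K,y)} \qquad \mbox{and} \qquad \frac{V(K)}{\kappa_n} = \int h(K^*,x)^{-n}\,d\sigma(x).
\end{equation}
Let $w(K) = \int h(K,x)\,d\sigma(x)$ denote half the mean width of $K$. Then
\begin{equation} \label{JU}
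w(K^*)^{-n} \leq \frac{V(K)}{\kappa_n} \leq w(K)^n,
\end{equation}
and equality holds on either side if and only if $K$ is a ball. The left inequality is Jensen's inequality applied to (\ref{polar}). The right one is Urysohn's inequality \textbf{\cite[\textnormal{p.\ 318}]{schneider}}.

For $x, u \in S^{n-1}$, set
\[ s_x(u) = \|x|u^{\bot}\| = \sqrt{1-(u\cdot x)^2}. \]
Let $\mu$ be isotropic. Summing (\ref{iso}) over an orthonormal basis gives $\mu(S^{n-1}) = n$. Since $s_x \geq s_x^2$, it follows that
\begin{equation} \label{basic}
h(S_\mu,x) = \int s_x\,d\mu \geq \int s_x^2\,d\mu = n-1, \qquad x \in S^{n-1}.
\end{equation}
For every $u \in S^{n-1}$,
\[ \int s_x(u)\,d\sigma(x) = \frac{(n-1)\kappa_{n-1}}{n\kappa_n}\int_{-1}^1 (1-t^2)^{(n-2)/2}\,dt = \frac{\gamma_n}{n}, \]
because the last integral equals $\kappa_{n-1}/\kappa_{n-2}$. By Fubini's theorem and the symmetry of $s_x(u)$ in $x$ and $u$,
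\begin{equation} \label{mean}
w(S_\mu) = \gamma_n, \qquad \mbox{and} \qquad \mathcal{S}(n\sigma) = \gamma_n \ \mbox{ on } S^{n-1}.
\end{equation}

In \textbf{\cite{MS}}, the injectivity of the sine transform on even measures is deduced from its spherical harmonic multipliers, computed by Goodey and Weil \textbf{\cite{GW}}. The case we need follows from a classical positive definiteness argument (cf.\ Schoenberg \textbf{\cite{schoenberg}}).

\begin{prop} \label{ball}
If $\mu$ is even and isotropic, then $S_\mu$ is a ball if and only if $\mu = n\sigma$.
\end{prop}

\begin{proof}
By (\ref{mean}), $S_{n\sigma}$ is a ball. Conversely, if $S_\mu$ is a ball, then its radius is $\gamma_n$, so the even signed measure $\nu = \mu - n\sigma$ has total mass zero and $\mathcal{S}\nu = 0$. The binomial series $\sqrt{1-t^2} = 1 - \sum_{k \geq 1} c_k t^{2k}$ has all $c_k > 0$ and converges uniformly on $[-1,1]$. Thus
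\[ 0 = -\int \mathcal{S}\nu\,d\nu = \sum_{k \geq 1} c_k \iint (u\cdot v)^{2k}\,d\nu(u)\,d\nu(v) = \sum_{k \geq 1} c_k \sum_{i_1,\ldots,i_{2k}} \Big( \int u_{i_1}\cdots u_{i_{2k}}\,d\nu(u) \Big)^2. \]
Hence $\nu$ annihilates all monomials of even degree. Being even, it also annihilates those of odd degree, and $\nu = 0$ by the Weierstrass approximation theorem.
\end{proof}

\section{A pointwise inequality for $S_\mu$ and its polar}

In this section $\mu$ is an isotropic measure on $S^{n-1}$ and $\|\cdot\|_\mu$ is the norm of $L_2(\mu)$. By (\ref{basic}), each function $s_x$ has norm $\sqrt{n-1}$. Nevertheless, the Lipschitz constant of $x \mapsto s_x$ does not grow with $n$.

\begin{lem} \label{lip}
For all $x, y \in S^{n-1}$, we have $\|s_x - s_y\|_\mu \leq \|x-y\|$.
\end{lem}

\begin{proof}
Since $s_{-x} = s_x$, we may assume that the angle $\theta$ between $x$ and $y$ is less than $\pi$. If $u \in S^{n-1}$ makes the angles $\varphi, \psi \in [0,\pi]$ with $x$ and $y$, then $|\varphi - \psi| \leq \theta$, and so
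\[ |s_x(u) - s_y(u)| = |\sin\varphi - \sin\psi| = |\cos\varphi + \cos\psi|\,\tan\frac{|\varphi-\psi|}{2} \leq |u\cdot(x+y)|\,\tan\frac{\theta}{2}. \]
By (\ref{iso}), the right hand side has $L_2(\mu)$ norm $\|x+y\|\tan\frac{\theta}{2} = \|x-y\|$.
\end{proof}

Both reverse inequalities will come from the following estimate.

\begin{theorem} \label{point}
Let $r = n - \frac12$. For every $x \in S^{n-1}$, we have $h(S_\mu,x) \leq r$ and
\begin{equation} \label{key}
h(S_\mu^*,x) \leq \frac{1}{r} + \frac{r - h(S_\mu,x)}{(n-1)(r-1)}.
\end{equation}
\end{theorem}

\begin{proof}
Write $h = h(S_\mu,\cdot)$ and $\delta(x) = \|1 - s_x\|_\mu$. Expanding the square and using (\ref{basic}), we find
\[ \delta(x)^2 = n - 2h(x) + (n-1) = 2(r - h(x)). \]
In particular, $h(x) \leq r$. For $y \in S^{n-1}$, Lemma \ref{lip} and the Cauchy--Schwarz inequality give
\[ \delta(y)^2 \leq \big(\delta(x) + \|x-y\|\big)^2 \leq \frac{r}{r-1}\,\delta(x)^2 + r\,\|x-y\|^2. \]
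Substituting $\delta^2 = 2(r-h)$ and $\|x-y\|^2 = 2(1 - x\cdot y)$ turns this into
\[ x \cdot y \leq \frac{h(y)}{r} + \frac{r - h(x)}{r-1}. \]
Now divide by $h(y)$, which is at least $n-1$, and take the maximum over $y$ as in (\ref{polar}).
\end{proof}

\section{Proof of the main results}

Put $\varepsilon_n = n - \frac12 - \gamma_n$. Averaging the bounds $n - 1 \leq h(S_\mu,\cdot) \leq n - \frac12$ shows that $0 \leq \varepsilon_n \leq \frac12$. Define $\beta_n > 0$ by
\[ \frac{1}{\beta_n} = \frac{1}{n-\frac12} + \frac{\varepsilon_n}{(n-1)(n-\frac32)}. \]
We first prove the volume inequalities with this constant, and then compare it with $\alpha_n$.

\begin{theorem} \label{strong}
Every isotropic measure $\mu$ on $S^{n-1}$ satisfies
\[ \frac{\kappa_n}{\gamma_n^n} \leq V(S_\mu^*) \leq \frac{\kappa_n}{\beta_n^n} \qquad \mbox{and} \qquad \kappa_n\beta_n^n \leq V(S_\mu) \leq \kappa_n\gamma_n^n. \]
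For even $\mu$, each of the two bounds involving $\gamma_n$ is attained if and only if $\mu = n\sigma$.
\end{theorem}

\begin{proof}
By (\ref{mean}), $w(S_\mu) = \gamma_n$. Integrating (\ref{key}) with respect to $\sigma$ therefore gives $w(S_\mu^*) \leq 1/\beta_n$. The four inequalities are now (\ref{JU}) for $K = S_\mu^*$ and $K = S_\mu$. Equality in a bound involving $\gamma_n$ holds if and only if $S_\mu$ is a ball, and Proposition \ref{ball} applies.
\end{proof}

The first assertion of the next lemma is a form of Kazarinoff's bound for the Wallis ratio \textbf{\cite{kazarinoff}}; we include its proof.

\begin{lem} \label{const}
For every $n \geq 3$, we have $\varepsilon_n < \frac{1}{2n}$ and $\alpha_n < (\beta_n\gamma_n)^n$.
\end{lem}

\begin{proof}
Let $g_n = (n-1)(1+\frac{1}{2n}) = n - \frac12 - \frac{1}{2n}$. From $\kappa_{n+2} = 2\pi\kappa_n/(n+2)$ we get $\gamma_{n+2}/\gamma_n = n(n+2)/(n^2-1)$, and hence
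\[ \frac{\gamma_{n+2}/g_{n+2}}{\gamma_n/g_n} = \frac{(n+2)^2(2n+1)}{(n+1)^2(2n+5)} = 1 - \frac{1}{(n+1)^2(2n+5)} < 1. \]
Since $0 \leq \varepsilon_n \leq \frac12$, the ratio $\gamma_n/g_n$ tends to $1$. Thus $\gamma_n > g_n$, which is the first assertion.

Next, $n^{n-1}/\Gamma(n) = \prod_{k=1}^{n-1}(1+\frac1k)^k$ is a product of $n(n-1)/2$ factors whose arithmetic mean is $1 + \frac2n$. By the arithmetic-geometric mean inequality,
\begin{equation} \label{alpha}
\alpha_n^{1/n} = (n-1)^2\Big(\frac{n^{n-1}}{\Gamma(n)}\Big)^{\frac{1}{n(n-1)}} \leq (n-1)^2\sqrt{1+\frac2n} = n(n-1)\sqrt{1 - \frac{3}{n^2} + \frac{2}{n^3}}.
\end{equation}
For $n = 3$, we have $\gamma_3 = 3\pi/4 > 2.35$ and $1/\beta_3 = \frac25 + \frac13\varepsilon_3 < 0.45$, so that $\beta_3\gamma_3 > 5.2 > 4\sqrt{5/3} \geq \alpha_3^{1/3}$. For $n \geq 4$, we have $n(2n-1) \leq 2(n-1)(2n-3)$, so that
\[ \frac{n-\frac12}{\beta_n} = 1 + \frac{(2n-1)\,\varepsilon_n}{(n-1)(2n-3)} < 1 + \frac{1}{n^2}. \]
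Together with $\gamma_n > g_n$, this yields
\[ \frac{\beta_n\gamma_n}{n(n-1)} > \frac{1 - \frac{1}{4n^2}}{1 + \frac{1}{n^2}} > 1 - \frac{5}{4n^2} \geq \sqrt{1 - \frac{5}{2n^2}} \geq \sqrt{1 - \frac{3}{n^2} + \frac{2}{n^3}}, \]
and (\ref{alpha}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
By Lemma \ref{const}, $\beta_n^n > \alpha_n/\gamma_n^n$. Insert this in Theorem \ref{strong}.
\end{proof}

Maresch and Schuster also showed that their reverse inequalities are asymptotically attained by cross measures, that is, by the even isotropic measures supported on $\{\pm e_1,\ldots,\pm e_n\}$ for an orthonormal basis $e_1, \ldots, e_n$. This is a special case of the second assertion below, which is already implicit in their computation.

\begin{theorem} \label{asym}
The ratio of the upper to the lower bound in each part of Theorem \ref{strong} satisfies
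\[ \Big(\frac{\gamma_n}{\beta_n}\Big)^n \leq \exp\Big(\frac{3}{2(n-1)(2n-3)}\Big). \]
Moreover, for any isotropic measures $\mu_n$ on $S^{n-1}$, $n \geq 3$,
\[ \lim_{n\to\infty} \frac{\alpha_n}{\kappa_n\gamma_n^n}\,V(S_{\mu_n}^*) = \lim_{n\to\infty} \frac{\gamma_n^n}{\kappa_n\alpha_n}\,V(S_{\mu_n}) = 1. \]
\end{theorem}

\begin{proof}
With $r = n - \frac12$, we have $\gamma_n = r - \varepsilon_n \leq r$ and $\varepsilon_n < \frac{1}{2n}$. Hence
\[ \frac{\gamma_n}{\beta_n} \leq 1 - \frac{\varepsilon_n}{r} + \frac{r\,\varepsilon_n}{(n-1)(r-1)} = 1 + \frac{(3r-1)\,\varepsilon_n}{2r(n-1)(r-1)} < 1 + \frac{3}{2n(n-1)(2n-3)}, \]
which gives the first assertion. The second follows from Theorem \ref{strong} and Lemma \ref{const}, since by Stirling's formula
\[ 1 < \frac{\gamma_n^{2n}}{\alpha_n} \leq \Big(1 + \frac{1}{2(n-1)}\Big)^{2n}\,\frac{\Gamma(n)^{1/(n-1)}}{n} \longrightarrow e \cdot e^{-1} = 1. \qedhere \]
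\end{proof}

Our proof bypasses the auxiliary inequality $V(S_\mu^*) \leq V(S_\mu)/\alpha_n$ of \textbf{\cite{MS}}, and it does not recover the more general Grassmannian inequalities of \textbf{\cite{LXZ,LH}}. Nor does it decide the conjecture of \textbf{\cite{MS}} that cross measures maximize $V(S_\mu^*)$ and minimize $V(S_\mu)$. Theorems \ref{strong} and \ref{asym} show that they do so up to a factor $1 + O(n^{-2})$.

\end{document}
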